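\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cc{{\mathcal C}}
\def\hh{{\mathcal H}}
\def\TT{{\mathsf T}}
\def\tr{{\mathsf t}}
\def\LL{{\mathsf L}}
\def\ve{\varepsilon}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Log}{Log}

\title{The exact size of the sets carrying the harmonic measure\\ of balls in critical Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider simple random walk on a critical Galton-Watson tree conditioned to reach generation $n$, and let $M_n(p)$ be the least number of vertices that carry a mass $p$ of the hitting distribution of this generation. For offspring distributions attracted to a stable law of index $\alpha\in(1,2]$, Lin~\cite{Lin14} proved that $M_n(p)=n^{\beta_\alpha+o(1)}$. Under the same assumption, we determine $M_n(p)$ up to a factor $1+o(1)$. After division by a deterministic sequence, it converges in distribution to a non-degenerate limit that depends only on $\alpha$ and $p$. For a finite variance or a regular power tail, this sequence is a multiple of $n^{\beta_\alpha}e^{\sigma_\alpha x_p\sqrt{\log n}}/\sqrt{\log n}$, where $x_p$ is the Gaussian quantile and $\sigma_\alpha$ is explicit. The underlying quenched Edgeworth expansion needs no regular variation, only a doubling condition on the survival probabilities. An example shows that some condition is necessary.

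\smallskip
\noindent{\bf AMS Classification Numbers.} 60J80, 60G50, 60K37, 60F05.
\end{abstract}

\section{Introduction}

Curien and Le Gall~\cite{CLG} discovered that simple random walk on a large critical Galton-Watson tree with finite variance leaves the ball of radius $n$ through a set of about $n^\beta$ vertices, with $\beta\approx0.78$. Lin~\cite{Lin14} extended this to offspring distributions attracted to a stable law. These theorems hold on the logarithmic scale, and so do the later results of~\cite{Lin17,Lin16} on the mass of a uniformly chosen vertex. In this paper we find an asymptotic equivalent for the size of the carrying set.

Let $\rho\neq\delta_1$ be a probability measure on $\Z_+$ with mean one and generating function $f$. Write $q_n$ for the probability that a Galton-Watson tree with offspring distribution $\rho$ reaches generation $n$, and let $\TT^{(n)}$ be this tree conditioned to do so, defined under $\P$. Given the tree, simple random walk started at the root first hits generation $n$ at a vertex $\Sigma_n$, whose law $\mu_n$ is the harmonic measure. We study
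\[
M_n(p):=\min\{\#A:\ \mu_n(A)\geq p\},\qquad p\in(0,1).
\]
The assumption of~\cite{Lin14} is that, for some $\alpha\in(1,2]$ and some $L$ slowly varying at $0$,
\begin{equation}\label{eq:stable}
\psi(s):=f(1-s)-1+s=s^\alpha L(s),\qquad s\in(0,1].
\end{equation}
The main theorem of that paper provides a constant $\beta_\alpha\in(0,\frac1{\alpha-1})$ such that, in probability, $\mu_n(\Sigma_n)=n^{-\beta_\alpha+o(1)}$, and hence $M_n(p)=n^{\beta_\alpha+o(1)}$.

Let $a_n$, $s_n^2$ and $\kappa_n$ be the mean, the variance and the third cumulant of $-\log\mu_n(\Sigma_n)$, where we average over both the tree and the walk. These are deterministic numbers. Let $\Phi$ be the standard normal distribution function and $x_p:=\Phi^{-1}(p)$.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:stable} with $\alpha\in(1,2]$. There exist constants $\sigma_\alpha>0$ and $\tau_\alpha\in\R$, and a centered, square integrable, non-degenerate random variable $\hh_\alpha$, all depending only on $\alpha$, such that for every $p\in(0,1)$,
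\begin{equation}\label{eq:main}
s_n\,e^{-a_n-x_ps_n}\,M_n(p)\xrightarrow[n\to\infty]{(\mathrm d)}\mathcal M_\alpha(p):=\Phi'(x_p)\exp\big(\hh_\alpha+\tau_\alpha(x_p^2-1)\big).
\end{equation}
Here $e^{a_n}=n^{\beta_\alpha}\ell(n)$ with $\ell$ slowly varying, and $s_n^2\sim\sigma_\alpha^2\log n$.

Suppose in addition that $\rho$ has finite variance, or that $\alpha<2$ and
\begin{equation}\label{eq:tail}
\sum_{k\geq1}k^{\alpha-1}\big|\rho([k,\infty))-Ak^{-\alpha}\big|<\infty\quad\mbox{for some }A>0.
\end{equation}
Then there is a constant $c_\rho\in(0,\infty)$ such that, for every $p\in(0,1)$,
\begin{equation}\label{eq:main2}
\frac{\sqrt{\log n}}{n^{\beta_\alpha}\,e^{\sigma_\alpha x_p\sqrt{\log n}}}\;M_n(p)\xrightarrow[n\to\infty]{(\mathrm d)}c_\rho\,\mathcal M_\alpha(p).
\end{equation}
\end{theorem}

A central limit theorem for $\log\mu_n(\Sigma_n)$ would only locate $M_n(p)$ within a factor $e^{o(\sqrt{\log n})}$. To prove~\eqref{eq:main} we need the next term of the expansion, conditionally on the tree. We obtain it under the doubling condition
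\begin{equation}\label{eq:doubling}
\sup_{n\geq1}\,q_n/q_{2n}<\infty.
\end{equation}
This follows from~\eqref{eq:stable}, under which $q_n$ varies regularly~\cite{S68}. It also covers distributions outside every domain of attraction. For instance, it holds whenever $k^\alpha\rho([k,\infty))$ stays between two positive constants for some $\alpha\in(1,2)$, because $\psi(s)$ is then of order $s^\alpha$ and $q_n$ of order $n^{-1/(\alpha-1)}$. The tree enters the expansion only through the entropy
\[
H_n:=-\sum_v\mu_n(v)\log\mu_n(v),\qquad\mbox{whose mean is }a_n.
\]

\begin{theorem}\label{thm:general}
Assume only~\eqref{eq:doubling}. As $n\to\infty$, both $a_n$ and $s_n^2$ are of exact order $\log n$, while $\Var(H_n)$ and $\bar\tau_n:=\kappa_n/(6s_n^2)$ remain bounded. Moreover,
\begin{equation}\label{eq:edgeworth}
\E\Big[\sup_{x\in\R}\Big|\mu_n\big(\{v:-\log\mu_n(v)\leq H_n+xs_n\}\big)-\Phi(x)-\frac{\bar\tau_n}{s_n}(1-x^2)\Phi'(x)\Big|\Big]=o\Big(\frac1{s_n}\Big).
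\end{equation}
Consequently, for every $p\in(0,1)$, with $o(1)$ tending to $0$ in $\P$-probability,
\begin{equation}\label{eq:equiv}
M_n(p)=(1+o(1))\,\frac{\Phi'(x_p)}{s_n}\,\exp\big(H_n+x_ps_n+\bar\tau_n(x_p^2-1)\big).
\end{equation}
\end{theorem}

Theorem~\ref{thm:general} does not extend to all critical distributions. In general, even the leading order of $\log M_n(p)$ can be random.

\begin{proposition}\label{prop:counter}
There exist a critical offspring distribution, a subsequence of integers $n$ and numbers $\gamma_n\to0$ such that, along this subsequence and for every $p\in(0,1)$, $\gamma_n\log M_n(p)$ converges in distribution to an exponential variable of mean one.
\end{proposition}

The limiting objects in Theorem~\ref{thm:main} come from the reduced stable tree $\Delta$ of~\cite{Lin14}. Let $V$ be uniform over $[0,1]$, and let $N\geq2$ be an independent integer with
\begin{equation}\label{eq:N}
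\E[x^N]=\frac{(1-x)^\alpha-1+\alpha x}{\alpha-1}.
\end{equation}
The tree $\Delta$ has height $1$. It is made of a segment of length $1-V$, on top of which are grafted $N$ independent copies $\Delta_1,\ldots,\Delta_N$ of $\Delta$ scaled by $V$. The variable $\hh_\alpha$ is the renormalized entropy of the harmonic measure of $\Delta$. Let $\cc\geq1$ be the conductance of $\Delta$ between the root and height $1$, and set
\[
w(\lambda):=e^\lambda\,\E[\cc e^{-\lambda\cc}]^2,\qquad W(\lambda):=\int_\lambda^\infty w(u)\,\dd u.
\]
In this notation, the formula for $\beta_\alpha$ in~\cite{CLG,Lin14} reads $2\beta_\alpha+1=w(0)/W(0)$. Like $\beta_\alpha$, the variance is the same function of the law of $\cc$ for all $\alpha$.

\begin{proposition}\label{prop:variance}
For every $\alpha\in(1,2]$,
\begin{equation}\label{eq:variance}
\sigma_\alpha^2=\frac1{2W(0)}\int_0^\infty\frac{(2\beta_\alpha+1)^2W(\lambda)^2-w(\lambda)^2}{\lambda\,w(\lambda)}\,\dd\lambda.
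\end{equation}
\end{proposition}

Our proofs use the Markov chain of subtrees selected by harmonic measure, which goes back to Lyons, Pemantle and Peres~\cite{LPP95} and is central in~\cite{CLG,Lin14}. Its transition kernel is purely atomic. The key observation is that it nevertheless has an $L^2$ spectral gap, uniformly over all scales: with positive probability the walk faces a nearly fair choice between independent subtrees, and this destroys a fixed fraction of the variance of any functional. We can then use the spectral method of Nagaev~\cite{N57}; see~\cite{DH,DS} for its inhomogeneous versions under ellipticity assumptions. Deducing a quenched expansion from a random analytic function is an idea from branching random walks~\cite{B92,KMS}. The form of~\eqref{eq:equiv}, and its derivation from an Edgeworth expansion, are due to Strassen~\cite{St62} in the case of product measures.

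Section~2 deals with the tree $\Delta$. There we construct $\hh_\alpha$, $\sigma_\alpha$ and a test function needed later, and we prove~\eqref{eq:variance}. In Section~3 we prove Theorem~\ref{thm:general}, without any scaling limit, and then Theorem~\ref{thm:main}. Section~4 contains the proof of Proposition~\ref{prop:counter} and two questions. Quantitative estimates on reduced trees are proved in the appendix.

The letters $c,C$ denote positive constants that depend only on $\rho$ and may change from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$. We will use the following case of the Cauchy-Schwarz inequality: if $(m_i)$ is a probability vector and $\Re z\leq1/2$, then
\begin{equation}\label{eq:CS}
\Big|\sum_im_i^{1-z}F_i\Big|^2\leq\sum_i|F_i|^2.
\end{equation}

\section{The continuous setting}

In this section $\alpha\in(1,2]$ is fixed and dropped from the notation.

\subsection{The reduced stable tree}

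Let $\cc_i$ be the conductance of $\Delta_i$, and put $S=\cc_1+\cdots+\cc_N$, $Y=S-\cc_1$ and $p_i=\cc_i/S$. For $v\in[0,1]$ and $x\geq1$, set
\[
\phi_v(x):=\frac{x}{v+(1-v)x},\qquad\mbox{that is,}\qquad1-\frac1{\phi_v(x)}=v\Big(1-\frac1x\Big).
\]
Then $\phi_v\circ\phi_{v'}=\phi_{vv'}$, and the series and parallel laws give $\cc=\phi_V(S)$.

For $\ve\in(0,1]$, let $\partial\Delta_\ve$ be the set of points at height $1-\ve$. For such a point $x$, let $\Delta[x]$ be the subtree above $x$ scaled by $1/\ve$, and let $\mu(x)$ be the mass that the harmonic measure $\mu$ of $\Delta$ gives to this subtree. We write $\Theta$ for the law of $\Delta$. We take the following facts from~\cite[Sections 2.2, 2.3, 2.5.1 and 2.6]{Lin14}.
\begin{enumerate}
\item[(a)] $\E[\#\partial\Delta_\ve]=\ve^{-1/(\alpha-1)}$. Given the tree below height $1-\ve$, the trees $\Delta[x]$ are independent with law $\Theta$.
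\item[(b)] $\E[\cc^2]<\infty$.
\item[(c)] The restriction of $\mu$ to the $i$-th subtree is $p_i$ times the harmonic measure of $\Delta_i$.
\item[(d)] Let $g_0(x)=\E[x\cc/(x+\cc-1)]$. The probability measure $\pi$ proportional to $g_0(\cc)\cdot\Theta$ is invariant under the Markov kernel that replaces $\Delta$ by $\Delta[x]$ with probability $\mu(x)$, $x\in\partial\Delta_\ve$.
\end{enumerate}
Since $1\leq g_0\leq\E[\cc]$, the norms of $L^2(\pi)$ and $L^2(\Theta)$ are equivalent.

We need a little more than (b). If $2<a<1+\alpha$, the bound $\cc\leq\min((1-V)^{-1},S)$ gives
\[
\E[\cc^a]\leq2\,\E[S^{a-1}]\leq2\,\E[N^{a-1}]\,\E[\cc^{a-1}]<\infty,
\]
because $N$ has moments of all orders less than $\alpha$. We fix $\gamma:=(\alpha-1)/5$, so that $\cc^{1+2\gamma}\in L^2$.

\subsection{The principal eigenfunction}

For $|z|<1/2$, define operators on $L^2(\Theta)$ by
\[
A^z_\ve F(\Delta):=\sum_{x\in\partial\Delta_\ve}\mu(x)^{1-z}F(\Delta[x]).
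\]
By (c), $A^z_\ve A^z_{\ve'}=A^z_{\ve\ve'}$. By (a) and~\eqref{eq:CS}, $\|A^z_\ve\|^2\leq\ve^{-1/(\alpha-1)}$. The theorems of Fubini and Morera then show that $z\mapsto A^z_\ve$ is weakly holomorphic, hence holomorphic in operator norm. Let $H^\ve:=-\sum_{x\in\partial\Delta_\ve}\mu(x)\log\mu(x)$.

\begin{proposition}\label{prop:eigen}
On some disc $\{|z|<\delta\}$ there are a holomorphic function $\Lambda$ and a holomorphic $L^2(\Theta)$-valued function $G$, with $\Lambda(0)=0$, $G(0)=1$ and $\E[G(z)]=1$, such that for each $z$, almost surely,
\begin{equation}\label{eq:rde}
G(z)=V^{\Lambda(z)}\sum_{i=1}^Np_i^{1-z}G_i(z),
\end{equation}
where $G_i(z)$ is $G(z)$ evaluated at $\Delta_i$. The variable $\hh:=G'(0)$ is non-degenerate, and it is the limit in $L^2$ of $H^\ve-\E[H^\ve]$ as $\ve\to0$.
\end{proposition}

\begin{proof}
By (d),
\[
\pi(|F|^2)-\pi(|A^0_{1/2}F|^2)=\frac12\int\dd\pi\sum_{x,y\in\partial\Delta_{1/2}}\mu(x)\mu(y)\,|F(\Delta[x])-F(\Delta[y])|^2.
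\]
Consider the event that $V\geq3/4$, $N=2$, and there is no other branching point below height $1/2$. It has positive probability. On this event the resistances of both branches lie in $[1/4,1]$, so each branch has mass at least $1/5$. By (a), the right-hand side is thus at least a constant times $\Var_\Theta(F)$, hence at least $c\Var_\pi(F)$.

Therefore $1$ is a simple eigenvalue of $A^0_{1/2}$, and the rest of the spectrum lies in a disc of radius less than $1$. By analytic perturbation theory~\cite[Chapter VII, \S1]{Kato}, for small $z$ there are an eigenvalue $\lambda(z)$ and a rank one projection $\Pi_z$, both holomorphic, such that $\lambda(z)^{-k}(A^z_{1/2})^k\to\Pi_z$ in norm, uniformly in $z$. Set $G(z)=\Pi_z1/\E[\Pi_z1]$.

As $A^z_\ve$ commutes with $\Pi_z$, we have $A^z_\ve G(z)=\lambda_\ve(z)G(z)$, where $\lambda_\ve(z)=\E[A^z_\ve G(z)]$ is multiplicative in $\ve$. For $\ve\in[1/2,1]$, Schwarz's lemma gives $|\lambda_\ve(z)-1|\leq C|z|$. So for small $z$, the function $t\mapsto\Log\lambda_{e^{-t}}(z)$ is additive and bounded on $[0,\log2]$, and therefore linear. Hence $\lambda_\ve(z)=\ve^{-\Lambda(z)}$ with $\Lambda=\Log\lambda/\log2$. Writing $\ve=2^{-k}\ve'$ with $\ve'\in(1/2,1]$, we get
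\begin{equation}\label{eq:conv-cont}
\ve^{\Lambda(z)}A^z_\ve1\xrightarrow[\ve\to0]{}\Pi_z1\quad\mbox{in }L^2,\mbox{ uniformly in }z.
\end{equation}
On $\{V>\ve\}$ we have $A^z_\ve1(\Delta)=\sum_ip_i^{1-z}A^z_{\ve/V}1(\Delta_i)$, and~\eqref{eq:rde} follows by letting $\ve\to0$.

By~\eqref{eq:conv-cont}, $A^z_\ve1/\E[A^z_\ve1]\to G(z)$ uniformly in $z$. Differentiating at $0$ gives $H^\ve-\E[H^\ve]\to\hh$. Differentiating~\eqref{eq:rde} gives $\hh=\Lambda'(0)\log V+\sum_ip_i(\hh_i-\log p_i)$. If $\hh$ vanished almost surely, the positive variable $-\sum_ip_i\log p_i$ would be a constant multiple of $\log V$. This is impossible because it is independent of $V$.
\end{proof}

We decrease $\delta$ so that $\delta\leq\gamma$, $|\Lambda|\leq1/2$ and $G$ is bounded in $L^2$ on the disc. We define $\hh_\alpha:=\hh$ and $\sigma_\alpha^2:=\Lambda''(0)$. Section~\ref{sec:proof-main} will show that these are the objects in Theorem~\ref{thm:main}.

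\subsection{Proof of Proposition~\ref{prop:variance}}\label{sec:variance}

The computation also shows that $\Lambda'(0)=\beta$. Fix $\lambda>0$, and put
\[
h(x)=x^{1-z}e^{-\lambda x},\qquad\tilde h(x)=(\Lambda(z)+1)h(x)+x(x-1)h'(x).
\]
Since $v\partial_v\phi_v=\phi_v(\phi_v-1)$, the derivative of $v\mapsto v^{\Lambda+1}h(\phi_v(S))$ is $v^\Lambda\tilde h(\phi_v(S))$. Using~\eqref{eq:rde} and integrating over $V$, we find
\[
\E[\tilde h(\cc)G(z)]=\E\Big[h(S)\sum_ip_i^{1-z}G_i(z)\Big]=m(\lambda)\,\E[h(\cc)G(z)],\qquad m(\lambda):=\E[Ne^{-\lambda Y}].
\]
This extends an identity of~\cite[Section 2.3]{Lin14}. In terms of $F(\lambda):=\E[\cc^{1-z}e^{-\lambda\cc}G(z)]$, it reads
\begin{equation}\label{eq:ode}
\mathcal DF:=\lambda F''+(\lambda+1)F'+mF=z(F'+F)+\Lambda(z)F.
\end{equation}

Expand $F=\sum_jF_jz^j$ and $\Lambda=\sum_j\Lambda_jz^j$. The map $z\mapsto\cc^{1-z}G(z)$ is holomorphic in $L^1$, so $F_j(\lambda)=\E[D_je^{-\lambda\cc}]$ with $D_j\in L^1$. Hence $F_j$ is continuous at $0$, $\lambda F_j'\to0$ at $0$, and $F_j,F_j'=O(e^{-\lambda})$ at infinity. Also $F_0\geq ce^{-3\lambda/2}$, because $\P(\cc\leq3/2)>0$. Since $w=e^\lambda F_0^2$ and $\mathcal DF_0=0$, we have
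\[
e^\lambda F_0\,\mathcal DF_j=\big(\lambda w\,(F_j/F_0)'\big)'.
\]
Let $u=F_1/F_0$. By the preceding bounds, both $\lambda w(F_j/F_0)'=\lambda e^\lambda(F_0F_j'-F_0'F_j)$ and $\lambda wuu'$ vanish at $0$ and at infinity.

The terms of order $z$ in~\eqref{eq:ode} give $(\lambda wu')'=\frac12(w'+w)+\Lambda_1w$. Thus
\[
\lambda wu'=\tfrac12\big(w-(2\Lambda_1+1)W\big).
\]
Letting $\lambda\to0$ yields $2\Lambda_1+1=w(0)/W(0)$, that is, $\Lambda_1=\beta$. The terms of order $z^2$ give
\[
\big(\lambda w(F_2/F_0)'\big)'=wu'+u\,(\lambda wu')'+\Lambda_2w.
\]
Integrating by parts, we obtain
\[
\Lambda_2W(0)=\int_0^\infty u'\,(\lambda wu'-w)\,\dd\lambda=\int_0^\infty\frac{(2\beta+1)^2W^2-w^2}{4\lambda w}\,\dd\lambda.
\]
As $\sigma^2=2\Lambda_2$, this is~\eqref{eq:variance}.\qed

\subsection{A dual eigenfunction}

To compare the discrete and the continuous trees, we use a deformation of the invariant density $g_0$. For $x\geq1$ and $y\geq0$, set
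\[
k_z(x,y):=\E\Big[\Big(\frac{x\cc}{x+y+\cc-1}\Big)^{1-z}G(z)\Big],\qquad g_z(x):=k_z(x,0),\qquad J_z(x):=\E[Nk_z(x,Y)].
\]
Note that $k_z(x,y)=(\frac x{x+y})^{1-z}g_z(x+y)$.

\begin{lemma}\label{lem:dual}
Uniformly in $|z|<\delta$, $x\geq1$ and $y\geq0$, we have $|k_z|\leq C$, $|\partial_yk_z|\leq C/(1+y)$, and
\begin{equation}\label{eq:dual}
g_z\big(\phi_{n/(n+1)}(x)\big)=g_z(x)+\frac{(\Lambda(z)+1)g_z(x)-J_z(x)}n+O(n^{-1-\gamma}).
\end{equation}
\end{lemma}

\begin{proof}
The ratio $\Xi=x\cc/(x+y+\cc-1)$ is at most $\cc$, so $|\Xi^{1-z}|\leq\cc^{1+\gamma}$. The derivative of $\log\Xi$ with respect to $y$ is at most $1/(1+y)$ in absolute value, and its derivative with respect to $1/x$ is at most $y+\cc$ in absolute value. This gives the first two bounds. Using $\min(1,t)\leq t^\gamma$ and $\E[\cc^{1+2\gamma}|G(z)|]\leq C$, it also gives
\[
|k_z(x,y)-k_z(x',y)|\leq C(1+y)^\gamma\,|1/x-1/x'|^\gamma.
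\]
By Jensen's inequality, $\E[N(1+Y)^\gamma]\leq C\,\E[N^{1+\gamma}]<\infty$. Hence $J_z$ is bounded and
\begin{equation}\label{eq:holder}
|J_z(\phi_v(x))-J_z(x)|\leq C(1-v)^\gamma.
\end{equation}

Write $x\star x':=xx'/(x+x'-1)$. Then $1-1/(x\star x')=(1-1/x)(1-1/x')$, so that $x\star\phi_v(x')=\phi_v(x)\star x'$. From~\eqref{eq:rde} and $\cc=\phi_V(S)$,
\[
g_z(x)=\E\Big[V^{\Lambda(z)}\sum_i\big(p_i\cdot(\phi_V(x)\star S)\big)^{1-z}G_i(z)\Big]=\int_0^1v^{\Lambda(z)}J_z(\phi_v(x))\,\dd v.
\]
By a change of variable, for $t\in(0,1)$,
\[
g_z(\phi_t(x))=t^{-\Lambda(z)-1}\Big(g_z(x)-\int_t^1v^{\Lambda(z)}J_z(\phi_v(x))\,\dd v\Big).
\]
Take $t=n/(n+1)$ and apply~\eqref{eq:holder}.
\end{proof}

\section{The discrete setting}

Throughout this section we assume~\eqref{eq:doubling}. Thus $q_m/q_n$ is bounded whenever $n/(m+1)$ is bounded.

\subsection{Reduced Galton-Watson trees}\label{sec:reduced}

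The measure $\mu_n$ depends only on the reduced tree $\TT^{*n}$, formed by generation $n$ and its ancestors. Let $\Theta_n$ be the law of $\TT^{*n}$. Let $\xi$ have law $\rho$ and, given $\xi$, let $\xi_s$ be binomial with parameters $(\xi,s)$. The number $K_n$ of children of the root of $\TT^{*n}$ is distributed as $\xi_{q_{n-1}}$ conditioned to be positive. These children carry independent trees of law $\Theta_{n-1}$.

Let $\tr$ be a reduced tree of height $n$. We write $\LL_m$ for its generation $n-m$, $\tr[u]$ for the subtree above a vertex $u$, and $\mu_\tr(u)$ for the harmonic measure of the leaves above $u$. Under $\Theta_n$ we have $\E[\#\LL_m]=q_m/q_n$. Given the first $n-m$ generations, the trees $\tr[u]$, $u\in\LL_m$, are independent with law $\Theta_m$.

Let $r(\tr)\in[1,n+1]$ be one plus the effective resistance between the root and generation $n$. Harmonic measure is the unit current flow~\cite[Chapter 2]{LP}. Hence, with $i,j$ ranging over the children of the root,
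\begin{equation}\label{eq:flow}
r(\tr)=1+\frac1{\sum_j1/r(\tr[j])},\qquad\mu_\tr(i)=\frac{1/r(\tr[i])}{\sum_j1/r(\tr[j])},\qquad\mu_\tr(uv)=\mu_\tr(u)\,\mu_{\tr[u]}(v).
\end{equation}
We set $X_n:=(n+1)/r(\TT^{*n})\geq1$.

Let $B_n$ be the distance from generation $n$ to its most recent common ancestor, and let $K^*_n$ be the number of children of this ancestor in $\TT^{*n}$. If $B_n=0$ then $X_n=1$. Given $(B_n,K^*_n)=(k,j)$ with $k\geq1$, we have
\begin{equation}\label{eq:first-branch}
X_n=\phi_{k/(n+1)}(S_{k-1,j}),
\end{equation}
where $S_{k,j}$ denotes a sum of $j$ independent copies of $X_k$. Since $S_{k-1,j}\geq2$, it follows that
\begin{equation}\label{eq:rB}
B_n/2\leq n+1-r(\TT^{*n})\leq B_n.
\end{equation}
Finally, let $e_n:=\prod_{k=2}^n\P(K_k=1)$, so that $\P(B_n\leq k)=e_n/e_k$ for $1\leq k\leq n$.

\begin{lemma}\label{lem:branch}
We have $\psi(q_n)/q_n\asymp e_n\asymp1/n$. Consequently $\P(B_n\leq k)\asymp k/n$ for $1\leq k\leq n$, and there is an integer $b\geq2$ such that
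\begin{equation}\label{eq:window}
\P(k<B_n\leq bk)\geq k/n\qquad\mbox{whenever }1\leq k\leq n/b.
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi(q_k)=q_k-q_{k+1}$, and $\psi$ is increasing. So $\frac n2\psi(q_n)\leq q_{\lfloor n/2\rfloor}\leq Cq_n$. On the other hand, $\psi(s)/s^2=\int_0^1(1-u)f''(1-su)\,\dd u$ is nonincreasing, so
\[
\frac{1-q_1}{q_n}\leq\frac1{q_n}-1=\sum_{k<n}\frac{\psi(q_k)}{q_kq_{k+1}}\leq Cn\,\frac{\psi(q_n)}{q_n^2}.
\]
Next, $\P(K_k=1)=q_{k-1}f'(1-q_{k-1})/q_k$. Since $\psi(q_k)=f(1-q_k)-f(1-q_{k-1})$ and $f$ is convex,
\[
\frac{\psi(q_{k-1})}{\psi(q_{k-2})}\leq f'(1-q_{k-1})\leq\frac{\psi(q_k)}{\psi(q_{k-1})},\qquad k\geq2.
\]
The products telescope and give $e_n\asymp\psi(q_n)/q_n$. The remaining assertions follow.
\end{proof}

\subsection{The law of the subtree selected by harmonic measure}

For $0\leq m\leq n$, define $A^z_{n,m}\colon L^2(\Theta_m)\to L^2(\Theta_n)$ by
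\[
A^z_{n,m}F(\tr):=\sum_{u\in\LL_m}\mu_\tr(u)^{1-z}F(\tr[u]).
\]
By~\eqref{eq:flow}, $A^z_{n,k}A^z_{k,m}=A^z_{n,m}$. By~\eqref{eq:CS}, $\|A^z_{n,m}\|^2\leq q_m/q_n$ for $|z|<1/2$. These operators are therefore holomorphic in $z$, and Schwarz's lemma gives
\begin{equation}\label{eq:schwarz}
\|A^z_{n,m}-A^0_{n,m}\|\leq4|z|\,(q_m/q_n)^{1/2}.
\end{equation}
The law of the subtree of height $m$ selected by harmonic measure is $\pi_{n,m}(F):=\Theta_n(A^0_{n,m}F)$. Note that $\pi_{n,n}=\Theta_n$ and $\pi_{n,k}(A^0_{k,m}F)=\pi_{n,m}(F)$. It is shown in~\cite{CLG} that the density of $\pi_{n,m}$ is at most $X_m$ (see also~\cite[Section 3.5]{Lin14}). We need constant bounds on both sides.

\begin{lemma}\label{lem:density}
We have $\sup_n\E[X_n]<\infty$, and $c\,\Theta_m\leq\pi_{n,m}\leq C\,\Theta_m$ for all $0\leq m\leq n$.
\end{lemma}

\begin{proof}
Fix $u\in\LL_m$, and let $u_k$ be its ancestor in $\LL_k$, for $m\leq k\leq n$. Let $D_k$ be the inverse of the harmonic mass of $u$ in the tree $\tr[u_k]$, and let $D'_k=r(\tr[u_k])D_k$. Let $y_k$ be the sum of $1/r(\tr[v])$ over the siblings $v$ of $u_k$. By~\eqref{eq:flow},
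\[
D_m=1,\quad D'_m=r(\tr[u]),\qquad D_{k+1}=D_k+y_kD'_k,\quad D'_{k+1}=D_{k+1}+D'_k.
\]
This has two consequences. First, $1/\mu_\tr(u)$ is an affine function of $r(\tr[u])$, whose coefficients are nonnegative and do not depend on $\tr[u]$. Second, $D'_n\geq n-m+1$, that is,
\begin{equation}\label{eq:atom}
\mu_\tr(u)\leq\frac{r(\tr)}{n-m+1}.
\end{equation}
Summing~\eqref{eq:atom} over $u\in\LL_{\lfloor n/2\rfloor}$ gives $X_n\leq2\,\#\LL_{\lfloor n/2\rfloor}$, and so $\E[X_n]\leq C$.

By the first consequence, $\pi_{n,m}$ has a density of the form $h(r)$ with respect to $\Theta_m$, where $h(y)$ is nonincreasing and $yh(y)$ is nondecreasing. Thus $h(m+1)\leq h(r)\leq X_mh(m+1)$. Integrating, we get $h(m+1)\leq1\leq\E[X_m]h(m+1)$, and therefore
\[
1/\E[X_m]\leq h(r)\leq X_m.
\]
This proves the lower bound. Now let $F\geq0$. If $n\leq2m$, then $\pi_{n,m}(F)\leq(q_m/q_n)\Theta_m(F)$. If $n>2m$, we use the last display at height $2m$, and then~\eqref{eq:atom}:
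\[
\pi_{n,m}(F)=\pi_{n,2m}(A^0_{2m,m}F)\leq\Theta_{2m}\big(X_{2m}A^0_{2m,m}F\big)\leq\frac{2m+1}{m+1}\,\frac{q_m}{q_{2m}}\,\Theta_m(F).\qedhere
\]
\end{proof}

\subsection{A spectral gap at every scale}

For a given $n$, we write $\|\cdot\|_m$ for the norm of $L^2(\pi_{n,m})$. All constants below are independent of $n$. Set $R:=4b^2$.

\begin{lemma}\label{lem:gap}
There is $\vartheta<1$, and for every $T\geq1$ there is $c_T>0$, such that the following holds whenever $m\geq1$ and $Rm\leq m'\leq n$.
\begin{enumerate}
\item[\rm(1)] If $\pi_{n,m}(F)=0$, then $\|A^0_{m',m}F\|_{m'}\leq\vartheta\|F\|_m$.
\item[\rm(2)] If $m\geq4bT$ and $t\in[-T,T]$, then $\|A^{it}_{m',m}F\|_{m'}\leq e^{-c_Tt^2}\|F\|_m$ for every $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $t$ and any $m\leq m'\leq n$,
\begin{multline}\label{eq:deficit}
\|F\|_m^2-\|A^{it}_{m',m}F\|_{m'}^2\\
=\frac12\int\pi_{n,m'}(\dd\tr)\sum_{u,v\in\LL_m}\mu_\tr(u)\mu_\tr(v)\big|\mu_\tr(u)^{-it}F(\tr[u])-\mu_\tr(v)^{-it}F(\tr[v])\big|^2.
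\end{multline}
In particular all these operators are contractions, so we may assume that $m'=Rm$.

\smallskip
\textsc{First step: Nearly fair choices.} Let $I_1=(2m,2bm]$ and $I_2=(4bm,4b^2m]$. By~\eqref{eq:window}, $\P(B_{m'}\in I_l)\geq2/R$ for $l=1,2$. By Markov's inequality, there is a constant $j_0$ such that $\Theta_{m'}(\#\LL_m>j_0)\leq1/R$.

For $k\in I_1\cup I_2$, let $\mathcal E_k$ be the event that $B_{m'}=k$, that $K^*_{m'}\leq j_0$, and that each child of the most recent common ancestor has exactly one descendant in $\LL_m$. It depends only on the first $m'-m$ generations. We have $K^*_{m'}\leq\#\LL_m$ on $\{B_{m'}>m\}$. Moreover, the children independently have a single descendant in $\LL_m$ with probability $e_{k-1}/e_m\geq c$. Hence
\[
\sum_{k\in I_l}\Theta_{m'}(\mathcal E_k)\geq c,\qquad l=1,2.
\]

On $\mathcal E_k$, the masses $\mu_\tr(u)$, $u\in\LL_m$, are proportional to $(k-1-m+r(\tr[u]))^{-1}$. Since $k-1-m\geq m$, each of them is at least $1/(2j_0)$. Define $\chi_k:=(k-1-m+r)^{it}$, a function of modulus one on trees of height $m$. In~\eqref{eq:deficit}, we keep only the disjoint events $\mathcal E_k$ and the first two vertices of $\LL_m$. Lemma~\ref{lem:density} and the independence of the two subtrees give
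\begin{equation}\label{eq:deficit2}
\|F\|_m^2-\|A^{it}_{m',m}F\|_{m'}^2\geq c\min_{k\in I_1,\,k'\in I_2}\big(\Var_{\Theta_m}(\chi_kF)+\Var_{\Theta_m}(\chi_{k'}F)\big).
\end{equation}
Taking $t=0$ proves (1), since $\Var_{\Theta_m}(F)\geq c\Var_{\pi_{n,m}}(F)$.

\smallskip
\textsc{Second step: Absence of periodicity.} Fix $k\in I_1$ and $k'\in I_2$. The Gram matrix of $(\chi_k,\chi_{k'})$ in $L^2(\Theta_m)$ has largest eigenvalue $1+|\Theta_m(\chi_k\bar\chi_{k'})|$. The sum of the two variances in~\eqref{eq:deficit2} is therefore at least
\[
\big(1-|\Theta_m(e^{it\omega(r)})|\big)\,\Theta_m(|F|^2),\qquad\mbox{where }\omega(y):=\log\frac{k-1-m+y}{k'-1-m+y}.
\]
Since $k'-k\geq2bm$, we have $c/m\leq\omega'\leq1/m$ on $[1,m+1]$.

Take two independent trees of law $\Theta_m$, and let $(r,B)$ and $(r',B')$ be the corresponding values of $r$ and $B_m$. Let $j=\lfloor m/(4bT)\rfloor\geq m/(8bT)$. By Lemma~\ref{lem:branch}, the event $\{B\leq j,\ 4j<B'\leq4bj\}$ has probability at least $c/T^2$. On this event, \eqref{eq:rB} gives $j\leq r-r'\leq m/T$, so that $c/T\leq\omega(r)-\omega(r')\leq1/T$. For $|t|\leq T$ it follows that
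\[
1-|\Theta_m(e^{it\omega(r)})|^2=\E\big[1-\cos\big(t(\omega(r)-\omega(r'))\big)\big]\geq c\,t^2/T^4.
\]
Together with~\eqref{eq:deficit2} and Lemma~\ref{lem:density}, this proves (2).
\end{proof}

We apply the lemma to the quenched moment generating function
\[
Z_n(z):=\sum_v\mu_n(v)^{1-z}=A^z_{n,0}1.
\]

\begin{proposition}\label{prop:factor}
There is $\delta'>0$ such that, for $n\geq R$ and $|z|<\delta'$,
\[
Z_n(z)=e^{\Lambda_n(z)}G_n(z),\qquad\E[G_n(z)]=1,\qquad\E\big[|G_n(z)-1|^2\big]\leq1,\qquad|\Lambda_n(z)|\leq C\log n,
\]
where $\Lambda_n$ and $G_n$ are holomorphic and $\Lambda_n(0)=0$. Moreover, for every $T\geq1$ there is $c'_T>0$ such that, for all large $n$,
\begin{equation}\label{eq:fourier}
\E\big[|Z_n(it)|\big]\leq\exp(-c'_Tt^2\log n),\qquad t\in[-T,T].
\end{equation}
\end{proposition}

\begin{proof}
Let $J$ be such that $R^{J-1}\leq n<R^J$. Put $m_0=0$, $m_j=R^{j-1}$ for $1\leq j<J$, and $m_J=n$. Write $A_j^z$ for $A^z_{m_j,m_{j-1}}$ and $\pi_j$ for $\pi_{n,m_j}$, so that $Z_n(z)=A_J^z\cdots A_1^z1$. For $z=it$, all the factors are contractions, and Lemma~\ref{lem:gap}(2) applies to all but boundedly many of them. This gives~\eqref{eq:fourier}.

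By~\eqref{eq:schwarz} and Lemma~\ref{lem:density}, $A^z_j-A^0_j$ has norm at most $C_1|z|$ from $L^2(\pi_{j-1})$ to $L^2(\pi_j)$, for a constant $C_1\geq1$. Let $\delta'=(1-\vartheta)/(4C_1)$. We claim that
\[
Z_{m_j}(z)=(1+\lambda_1)\cdots(1+\lambda_j)\,(1+F_j),\qquad|\lambda_j|\leq\tfrac12,\quad\pi_j(F_j)=0,\quad\|F_j\|_{m_j}\leq1,
\]
where the numbers $\lambda_j$ and the functions $F_j$ depend holomorphically on $z$.

Start from $F_0=0$. Given $F_{j-1}$, write $A_j^z(1+F_{j-1})=1+A_j^0F_{j-1}+E_j$. Then $\|E_j\|_{m_j}\leq2C_1|z|\leq(1-\vartheta)/2$. Set
\[
\lambda_j:=\pi_j(E_j),\qquad F_j:=\frac{A_j^0F_{j-1}+E_j-\lambda_j}{1+\lambda_j}.
\]
We have $\pi_j(F_j)=0$. By Lemma~\ref{lem:gap}(1), the norm of the numerator is at most $\vartheta+(1-\vartheta)/2=(1+\vartheta)/2\leq|1+\lambda_j|$. This proves the claim. It remains to take $\Lambda_n=\sum_{j\leq J}\Log(1+\lambda_j)$ and $G_n=1+F_J$, and to recall that $\pi_J=\Theta_n$.
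\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\textsc{First step: Cumulants.} Since $e^{\Lambda_n(z)}=\E[Z_n(z)]$, the first three derivatives of $\Lambda_n$ at $0$ are $a_n$, $s_n^2$ and $\kappa_n$. By Cauchy's estimates they are $O(\log n)$, and for $|z|\leq\delta'/2$,
\begin{equation}\label{eq:taylor}
\Lambda_n(z)=a_nz+\tfrac12s_n^2z^2+\tfrac16\kappa_nz^3+O(|z|^4\log n).
\end{equation}
Letting $t\to0$ in~\eqref{eq:fourier} gives $s_n^2\geq2c'_1\log n$. In particular $\bar\tau_n$ is bounded. Applying~\eqref{eq:taylor} to the inequality $\Lambda_n(-x)\leq0$, for a small fixed $x>0$, gives $a_n\geq c\log n$.

We have $G_n(0)=1$ and $G_n'(0)=H_n-a_n$. Cauchy's estimates in $L^2$ show that $\Var(H_n)\leq C$, and that $G_n(z)-1-z(H_n-a_n)$ is $O(|z|^2)$ in $L^2$. Consequently,
\begin{equation}\label{eq:Gn}
\E\big[|G_n(it)e^{-it(H_n-a_n)}-1|\big]\leq Ct^2,\qquad|t|\leq\delta'/2.
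\end{equation}

\textsc{Second step: The expansion.} Set
\[
\Phi_n(x):=\mu_n\big(\{v:-\log\mu_n(v)\leq H_n+xs_n\}\big),\qquad\Psi_n(x):=\Phi(x)+\frac{\bar\tau_n}{s_n}(1-x^2)\Phi'(x).
\]
With $t=y/s_n$, their Fourier-Stieltjes transforms are
\[
\widehat\Phi_n(y)=Z_n(it)e^{-itH_n}=e^{\Lambda_n(it)-ita_n}\,G_n(it)e^{-it(H_n-a_n)},\qquad\widehat\Psi_n(y)=e^{-y^2/2}\Big(1+\frac{\bar\tau_n(iy)^3}{s_n}\Big).
\]
Fix $T\geq1$. Esseen's smoothing inequality~\cite[Chapter XVI.3]{F71} states that
\[
\sup_x|\Phi_n(x)-\Psi_n(x)|\leq\frac1\pi\int_{-Ts_n}^{Ts_n}\frac{|\widehat\Phi_n(y)-\widehat\Psi_n(y)|}{|y|}\,\dd y+\frac{24\sup|\Psi_n'|}{\pi Ts_n}.
\]
For $|y|\leq s_n^{1/3}$, the estimates \eqref{eq:taylor} and~\eqref{eq:Gn} give
\[
\E\big[|\widehat\Phi_n(y)-\widehat\Psi_n(y)|\big]\leq Cs_n^{-2}(y^2+y^6)e^{-y^2/2}.
\]
For $s_n^{1/3}\leq|y|\leq Ts_n$, \eqref{eq:fourier} gives $\E[|\widehat\Phi_n(y)|]\leq\exp(-c\,c'_Ty^2)$, and $\widehat\Psi_n$ also has Gaussian decay. The expected value of the integral is therefore $o(1/s_n)$. Thus $\limsup_ns_n\E[\sup|\Phi_n-\Psi_n|]\leq C/T$. Since $T$ is arbitrary, \eqref{eq:edgeworth} follows.

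\smallskip
\textsc{Third step: Counting.} In this step, error terms are understood in probability. Let $x_*$ be the smallest $x$ such that $\Phi_n(x)\geq p$, and let $y_*=H_n+x_*s_n$. As $\Psi_n$ is continuous, \eqref{eq:edgeworth} implies $\Psi_n(x_*)=p+o(1/s_n)$. Hence $x_*\to x_p$, and a Taylor expansion yields
\[
y_*=H_n+x_ps_n+\bar\tau_n(x_p^2-1)+o(1).
\]
A smallest set of mass at least $p$ is obtained by taking the heaviest vertices first. So $M_n(p)$ lies between $\#\{v:\mu_n(v)>e^{-y_*}\}$ and $\#\{v:\mu_n(v)\geq e^{-y_*}\}$. By Fubini's theorem, the second number equals
\[
e^{y_*}\int_0^\infty e^{-u}\big(\Phi_n(x_*)-\Phi_n(x_*-u/s_n)\big)\,\dd u.
\]
The first is given by the same formula with $\Phi_n(x_*-)$ in place of $\Phi_n(x_*)$. Replacing $\Phi_n$ by $\Psi_n$ changes these integrals by $o(1/s_n)$. Finally, $s_n(\Psi_n(x_*)-\Psi_n(x_*-u/s_n))$ is bounded by $Cu$ in absolute value and tends to $u\Phi'(x_p)$. Both numbers are thus $(1+o(1))\,e^{y_*}\Phi'(x_p)/s_n$, which proves~\eqref{eq:equiv}.\qed

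\subsection{Convergence of the conductance and of the entropy}\label{sec:convergence}

From now on we assume~\eqref{eq:stable}. Let $d_n$ be the $1$-Wasserstein distance between the laws of $X_n$ and $\cc$, and let
\[
\ve_n:=\sum_{j\geq2}\big|n\,\P(K_n\geq j)-\P(N\geq j)\big|.
\]
We will use such sums of tails through summation by parts. If $\nu$ is a signed measure on $\{2,3,\ldots\}$ with a finite first moment, and if $|F(2)|\leq C$ and $|F(j+1)-F(j)|\leq C$ for all $j$, then
\begin{equation}\label{eq:abel}
\Big|\sum_{j\geq2}F(j)\nu(j)\Big|\leq C\sum_{j\geq2}\big|\nu([j,\infty))\big|.
\end{equation}
The next lemma is a quantitative form of the classical convergence of reduced trees (see~\cite[Section 3.2]{Lin14}). It is proved in Section~\ref{sec:appendix}.

\begin{lemma}\label{lem:rates}
We have $\ve_n\to0$ and $d_n\to0$, and $(B_n/n,K_n^*)$ converges in distribution to $(V,N)$. If $\rho$ has finite variance, or if $\alpha<2$ and~\eqref{eq:tail} holds, then $\sum_n(\ve_n+d_n)/n<\infty$.
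\end{lemma}

\begin{proposition}\label{prop:entropy}
The pair $(X_n,H_n-a_n)$ converges in distribution to $(\cc,\hh)$.
\end{proposition}

\begin{proof}
Iterate the convergence of $(B_n/n,K_n^*)$ in the subtrees, and apply Skorokhod's representation theorem. We may then assume that, almost surely, for each branching point of $\Delta$, the branching point of $\TT^{*n}$ with the same genealogical label eventually exists and has the same number of children, and that its height divided by $n$ converges.

Almost surely, $\Delta$ has finitely many branching points below any height $1-\ve$. In $\Delta$, as in the rescaled discrete tree, cutting a subtree at height $1-\ve$ lowers its resistance by at most $\ve+O(1/n)$. This follows from Thomson's principle, by prolonging a unit flow along single paths. Hence the rescaled resistances of all these subtrees converge.

Now fix $\ve$, and put $m=\lfloor\ve n\rfloor$ and $H_{n,m}=-\sum_{u\in\LL_m}\mu_{\TT^{*n}}(u)\log\mu_{\TT^{*n}}(u)$. By the above, \eqref{eq:flow} and (c), we have $(X_n,H_{n,m})\to(\cc,H^\ve)$ almost surely. Since $e^{H_{n,m}}\leq\#\LL_m$ has bounded mean, also $\E[H_{n,m}]\to\E[H^\ve]$.

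By~\eqref{eq:flow}, $H_n=H_{n,m}+A^0_{n,m}H_m$. Iterating Lemma~\ref{lem:gap}(1), and using Lemma~\ref{lem:density} together with $\Var(H_m)\leq C$, we get $\Var(A^0_{n,m}H_m)\leq C\ve^c$ for large $n$. We conclude by letting $\ve\to0$ and applying Proposition~\ref{prop:eigen}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

It remains to compare $\Lambda_n(z)$ with $\Lambda(z)\log n$. We do so through
\[
u_n(z):=\E[g_z(X_n)Z_n(z)].
\]
All estimates are uniform for $z$ in a small disc. Put $\zeta_n:=\ve_n+d_{n-1}+n^{-\gamma}$.

\smallskip
\textsc{First step: One generation.} Decomposing $\TT^{*n}$ at the root and using~\eqref{eq:flow}, we have $u_n(z)=\E[Q_n(X_{n-1})Z_{n-1}(z)]$, where
\[
Q_n(x):=\E\Big[K_n\Big(\frac x{x+Y_n}\Big)^{1-z}g_z\big(\phi_{n/(n+1)}(x+Y_n)\big)\Big]
\]
and $Y_n$ is a sum of $K_n-1$ independent copies of $X_{n-1}$.

Since $\P(K_n=1)=1-1/n+O(\ve_n/n)$, formula~\eqref{eq:dual} shows that the event $\{K_n=1\}$ contributes
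\[
g_z(x)+\frac{\Lambda(z)g_z(x)-J_z(x)}n+O(\zeta_n/n).
\]
By~\eqref{eq:dual} again, and because $\E[K_n\mathbf 1_{\{K_n\geq2\}}]\leq C/n$, the event $\{K_n\geq2\}$ contributes
\[
\sum_{j\geq2}\P(K_n=j)\,j\,\E[k_z(x,S_{n-1,j-1})]+O(n^{-2}).
\]
Let $F(j)=j\,\E[k_z(x,\cc_2+\cdots+\cc_j)]$, where the $\cc_i$ are independent copies of $\cc$. Both $S_{n-1,j-1}$ and $\cc_2+\cdots+\cc_j$ are at least $j-1$. By Lemma~\ref{lem:dual}, $k_z(x,\cdot)$ is $(C/j)$-Lipschitz on $[j-1,\infty)$. Hence
\[
\big|j\,\E[k_z(x,S_{n-1,j-1})]-F(j)\big|\leq Cj\,d_{n-1},\qquad|F(2)|\leq C,\qquad|F(j+1)-F(j)|\leq C.
\]
By~\eqref{eq:abel}, the second contribution is $\E[F(N)]/n+O(\zeta_n/n)$, and $\E[F(N)]=J_z(x)$. The two terms involving $J_z$ cancel. Therefore, uniformly in $x\geq1$,
\begin{equation}\label{eq:Qn}
Q_n(x)=\Big(1+\frac{\Lambda(z)}n\Big)g_z(x)+O(\zeta_n/n).
\end{equation}

\textsc{Second step: Summation.} Write $u_n=e^{\Lambda_n}v_n$ with $v_n(z)=\E[g_z(X_n)G_n(z)]$. The functions $v_n$ are holomorphic and uniformly bounded, and $v_n(0)\geq1$. Hence $\Re v_n\geq1/2$ on a smaller disc that does not depend on $n$. On this disc, $\E[|Z_n(z)|]\leq C|u_n(z)|$, and~\eqref{eq:Qn} gives
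\[
u_n/u_{n-1}=1+\Lambda/n+O(\zeta_n/n).
\]
The function $U_n:=\Lambda_n+\Log v_n$ is a holomorphic logarithm of $u_n$ that is real at $0$. It follows that, for large $n$,
\begin{equation}\label{eq:Un}
U_n(z)-U_{n-1}(z)=\frac{\Lambda(z)+O(\zeta_n)}n.
\end{equation}
Thus $\Lambda_n(z)=\Lambda(z)\log n+O(1+\sum_{k\leq n}\zeta_k/k)$. By Cauchy's estimates, the same holds for the derivatives at $0$.

By Lemma~\ref{lem:rates}, the error is $o(\log n)$. So $s_n^2/\log n\to\Lambda''(0)=\sigma_\alpha^2$, which is positive by Theorem~\ref{thm:general}, and
\[
\bar\tau_n\longrightarrow\tau_\alpha:=\frac{\Lambda'''(0)}{6\sigma_\alpha^2}.
\]
Now~\eqref{eq:main} follows from~\eqref{eq:equiv} and Proposition~\ref{prop:entropy}.

Next, $U_n'(0)=a_n+v_n'(0)/v_n(0)$. Here $v_n(0)=\E[g_0(X_n)]$ and
\[
v_n'(0)=\E\big[\partial_zg_z(X_n)|_{z=0}+g_0(X_n)(H_n-a_n)\big].
\]
The functions $g_0$ and $\partial_zg_z|_{z=0}$ are bounded and continuous, and $H_n-a_n$ is bounded in $L^2$. By Proposition~\ref{prop:entropy}, $v_n'(0)/v_n(0)$ converges. Differentiating~\eqref{eq:Un}, and recalling from Section~\ref{sec:variance} that $\Lambda'(0)=\beta_\alpha$, we get
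\[
a_n=\beta_\alpha\log n+\sum_{k\leq n}\frac{\zeta'_k}k+\mathrm{const}+o(1)
\]
for a sequence $\zeta'_k=O(\zeta_k)$. Since $\zeta_k\to0$, the sequence $\ell(n)=e^{a_n}n^{-\beta_\alpha}$ varies slowly.

Under the additional assumption of the theorem, $\sum_k\zeta_k/k<\infty$. Then $\ell(n)$ has a limit $\ell(\infty)\in(0,\infty)$. Moreover $s_n^2=\sigma_\alpha^2\log n+O(1)$, so that $s_n=\sigma_\alpha\sqrt{\log n}+o(1)$. This gives~\eqref{eq:main2} with $c_\rho=\ell(\infty)/\sigma_\alpha$.\qed

\section{Comments and questions}

We first show that the doubling condition cannot simply be removed.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $k_0=2$ and $k_i=2^{2^{k_{i-1}}}$. For $i\geq2$, put $\lambda_i=1/k_{i-2}$ and $\rho(k_i)=\lambda_i/k_i$. Put $\rho(1)=1-\sum_i\lambda_i$, and give the remaining mass to $0$. Then $\rho$ is critical, and
\[
1-\frac{q_{n+1}}{q_n}=\frac{\psi(q_n)}{q_n}\leq\rho(0)<1,\qquad\frac{\psi(s)}s=\sum_{i\geq2}\lambda_i\,\frac{(1-s)^{k_i}-1+k_is}{k_is}.
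\]
The last fraction is nonnegative and lies between $1-1/(k_is)$ and $\min(1,k_is)$. So $\psi(s)/s\geq\lambda_i/2$ for $s\geq i/k_i$. Also, as $i\to\infty$, $\psi(s)/s\sim\lambda_i$ uniformly on the interval $[i/k_i,\lambda_i/(ik_{i-1})]$.

Let $n_i$ and $n_i'$ be the first and the last $n$ for which $q_n$ lies in this interval, and write $k=k_{i-1}$. The preceding bounds give, for large $i$,
\[
|\log q_{n_i}|\leq C\log k,\qquad n_i\leq Ck_{i-2}\log k=o(k),\qquad n_i'-n_i\geq c\,2^k,\qquad n_{i+1}-n_i'\leq k^2.
\]
Take $n=n_{i+1}$, $\gamma_n=k_{i-2}/k$ and $m=n_i'-k^2$. Fix $y>0$ and let $j=\lfloor yk\rfloor$. Since $\lambda_{i+1}=\gamma_n\lambda_i=1/k$, we obtain, as $i\to\infty$,
\[
q_{n+j}/q_n\to e^{-y},\qquad\gamma_n\log(q_{l+j}/q_l)\to-y\quad\mbox{for both }l=0\mbox{ and }l=m.
\]
In $\TT^{(n)}$, the vertices of $\LL_l$ independently have descendants at generation $n+j$ with probability $q_{l+j}/q_l$. Hence
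\[
\E\big[(1-q_{l+j}/q_l)^{\#\LL_l}\big]=1-q_{n+j}/q_n\longrightarrow1-e^{-y}.
\]
For any $\ve>0$, the integrand tends uniformly to $1$ on $\{\gamma_n\log\#\LL_l\leq y-\ve\}$ and to $0$ on $\{\gamma_n\log\#\LL_l\geq y+\ve\}$. So both $\gamma_n\log\#\LL_0$ and $\gamma_n\log\#\LL_m$ converge to the exponential distribution.

Sending equal flows along one path through each vertex of $\LL_m$ shows that $r(\TT^{*n})\leq n-m+1+m/\#\LL_m$. By the deterministic bound~\eqref{eq:atom}, every atom of $\mu_n$ is at most $r(\TT^{*n})/(n+1)$. Therefore
\[
\frac p2\min\Big(\frac{n+1}{n-m+1},\ \#\LL_m\Big)\leq M_n(p)\leq\#\LL_0.
\]
As $\gamma_n\log\frac{n+1}{n-m+1}\geq c\,k_{i-2}\to\infty$, the proposition follows.
\end{proof}

We do not claim that~\eqref{eq:doubling} is the weakest possible condition. The example above has no finite moment of order greater than one.

\smallskip
\noindent{\bf Question 1.} \textit{Does~\eqref{eq:equiv} hold for every critical offspring distribution that has a finite moment of some order greater than one?}

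\smallskip
Under~\eqref{eq:stable} alone, our proof bounds $|\log\ell(n)|$ by a multiple of $1+\sum_{k\leq n}\zeta_k/k$, but it does not express $\ell$ in terms of $L$.

\smallskip
\noindent{\bf Question 2.} \textit{For sufficiently regular $L$, is $\ell(n)$ equivalent to a constant times a power of $L(q_n)$?}

\section{Appendix: proof postponed from Section~\ref{sec:convergence}}\label{sec:appendix}

We prove Lemma~\ref{lem:rates}, treating in turn the offspring numbers, the first branching point and the conductance.

\subsection{The offspring numbers}

For $j\geq2$, let $\nu_s(j)=\P(\xi_s\geq j)/\psi(s)$ and $\nu(j)=(\alpha-1)\P(N\geq j)$. These are probability measures, and for $x\in[0,1)$,
\[
\sum_{j\geq2}\nu_s(j)x^{j-1}=1-\frac{\psi(s(1-x))}{(1-x)\psi(s)},\qquad\sum_{j\geq2}\nu(j)x^{j-1}=1-(1-x)^{\alpha-1}.
\]
By~\eqref{eq:stable} and Scheff\'e's lemma, $\|\nu_s-\nu\|_{\ell^1}\to0$ as $s\to0$.

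Let $\eta_n=\|\nu_{q_{n-1}}-\nu\|_{\ell^1}$ and $h_n=\psi(q_{n-1})/q_n\asymp1/n$, so that $\P(K_n\geq j)=h_n\nu_{q_{n-1}}(j)$ for $j\geq2$. Put
\[
\psi_2(s):=\P(\xi_s\geq2)=s\psi'(s)-\psi(s)=s^2\int_0^1uf''(1-su)\,\dd u.
\]
Both $\psi$ and $\psi_2$ are increasing, and both become nonincreasing after division by $s^2$. They therefore vary by a factor $1+O(1/n)$ on $[q_n,q_{n-1}]$, an interval of length $\psi(q_{n-1})$. Since $1/h_n=q_{n-1}/\psi(q_{n-1})-1$,
\[
\frac1{h_{n+1}}-\frac1{h_n}=\int_{q_n}^{q_{n-1}}\frac{\psi_2(s)}{\psi(s)^2}\,\dd s=\nu_{q_{n-1}}(2)+O(1/n)=\alpha-1+O(\eta_n+1/n).
\]
Summing this, we get
\[
\ve_n\leq nh_n\eta_n+\Big|nh_n-\frac1{\alpha-1}\Big|\leq C\eta_n+\frac Cn\sum_{k\leq n}\Big(\eta_k+\frac1k\Big).
\]
Hence $\ve_n\to0$, and $\sum_n\ve_n/n$ is finite as soon as $\sum_n\eta_n/n$ is. We check the latter in the two cases.

Suppose that $\rho$ has finite variance. Then $\nu=\delta_2$ and $\psi(s)\geq cs^2$, so
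\[
\|\nu_s-\nu\|_{\ell^1}=\frac{2\,\E[(\xi_s-2)^+]}{\psi(s)}\leq\bar\eta(s):=Cs^{-2}\,\E\big[\min(s\xi,(s\xi)^3)\big].
\]
Here $\int_0^1\bar\eta(s)\,\dd s/s\leq C\,\E[\xi^2]<\infty$.

Suppose now that $\alpha<2$ and that~\eqref{eq:tail} holds. For $k\geq2$,
\[
\P(N\geq k)=\frac{\Gamma(k-\alpha)}{\Gamma(2-\alpha)\Gamma(k)}=\frac{k^{-\alpha}(1+O(1/k))}{\Gamma(2-\alpha)}.
\]
With $A'=A\,\Gamma(2-\alpha)$, the numbers $b_k=|\P(\xi\geq k)-A'\P(N\geq k)|$ thus satisfy $\sum_kk^{\alpha-1}b_k<\infty$. By~\eqref{eq:N}, the binomial thinning $N_s$ of $N$ satisfies $\P(N_s\geq j)=s^\alpha\P(N\geq j)$ for $j\geq2$.

We have $\P(\xi_s\geq j)=\sum_k\P(\xi\geq k)\,p_{j,k}$, where $p_{j,k}$ is the probability that the $j$-th success in Bernoulli trials of parameter $s$ occurs at trial $k$. The same formula holds for $N$, and $\sum_{j\geq2}p_{j,k}\leq\min(s,ks^2)$. Therefore
\[
\sum_{j\geq2}\big|\P(\xi_s\geq j)-A's^\alpha\P(N\geq j)\big|\leq\sum_kb_k\min(s,ks^2).
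\]
After normalizing both measures, we get $\|\nu_s-\nu\|_{\ell^1}\leq\bar\eta(s):=Cs^{-\alpha}\sum_kb_k\min(s,ks^2)$. Here $\int_0^1\bar\eta(s)\,\dd s/s\leq C\sum_kk^{\alpha-1}b_k<\infty$.

In both cases, $\bar\eta$ varies by a bounded factor on $[q_n,q_{n-1}]$, and $\log(q_{n-1}/q_n)\asymp1/n$. Thus $\sum_n\eta_n/n\leq C\int_0^1\bar\eta(s)\,\dd s/s<\infty$.

\subsection{The first branching point}

Let $\bar\ve_n=(1+\sum_{k\leq n}\ve_k)/n$. Then $\bar\ve_n\to0$, and $\sum_n\bar\ve_n/n$ is finite whenever $\sum_n\ve_n/n$ is. By Lemma~\ref{lem:branch}, $le_l\asymp1$ and
\[
le_l-(l-1)e_{l-1}=e_{l-1}\big(1-l\,\P(K_l\geq2)\big)=O(\ve_l/l).
\]
So $|ne_n/(ke_k)-1|\leq C\sum_{k<l\leq n}\ve_l/l$. Since $\P(B_n=k,K_n^*\geq j)=(e_n/e_k)\P(K_k\geq j)$ for $j\geq2$, we obtain
\begin{equation}\label{eq:BK}
\sum_{k=1}^n\sum_{j\geq2}\Big|\P(B_n=k,K_n^*\geq j)-\frac{\P(N\geq j)}n\Big|\leq\frac Cn\sum_{k=1}^n\Big(\ve_k+\sum_{k<l\leq n}\frac{\ve_l}l\Big)\leq C\bar\ve_n.
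\end{equation}
In particular, $(B_n/n,K_n^*)$ converges in distribution to $(V,N)$.

\subsection{The conductance}

We perturb the contraction argument of~\cite{CLG} and~\cite[Section 2.3]{Lin14}. The sequence $(d_n)$ is bounded by Lemma~\ref{lem:density}. Let $h$ be $1$-Lipschitz with $h(1)=0$, and put
\[
F_k(j)=\E\big[h(\phi_{k/(n+1)}(S_{k-1,j}))\big],\qquad1\leq k\leq n+1.
\]
As $\phi_v$ is $1$-Lipschitz on $[1,\infty)$, each $F_k$ satisfies the assumptions of~\eqref{eq:abel}. By~\eqref{eq:first-branch} and~\eqref{eq:BK}, for every real $x\in[n,n+1)$,
\[
\E[h(X_n)]=\frac1n\sum_{k=1}^n\E[F_k(N)]+O(\bar\ve_n)=\E\big[h\big(\phi_{V'}(S_{\lfloor xV\rfloor,N})\big)\big]+O(\bar\ve_n),
\]
where $V'=(\lfloor xV\rfloor+1)/(n+1)$ satisfies $|V'-V|\leq1/n$.

The function $\phi_v$ is increasing and concave. Hence replacing $S_{\lfloor xV\rfloor,N}$ by $S$ costs at most $\E[\varpi(V')\,d_{\lfloor xV\rfloor}]$, where
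\[
\varpi(v):=\E[N\phi_v'(N)]=\E\Big[\frac{Nv}{(v+(1-v)N)^2}\Big].
\]
The functions $\varpi$ and $v\mapsto\phi_v(S)$ are increasing, and they are bounded by $\E[N]$ and $S$ respectively. So replacing $V'$ by $V$, both in $\varpi(V')$ and in $\phi_{V'}(S)$, costs $O(1/n)$ in expectation. Taking the supremum over $h$ and writing $d(x)=d_{\lfloor x\rfloor}$, we find
\[
d(x)\leq\int_0^1\varpi(v)\,d(xv)\,\dd v+C\bar\ve_{\lfloor x\rfloor},\qquad x\geq1.
\]

Since $\int_0^1N(v+(1-v)N)^{-2}\dd v=1$, we have $\bar\varpi:=\int_0^1\varpi(v)\,\dd v<1$. Fatou's lemma gives $\limsup d\leq\bar\varpi\limsup d$, so $d_n\to0$. Integrating the last display against $\dd x/x$ over $[1,y]$ gives
\[
(1-\bar\varpi)\int_1^yd(x)\,\frac{\dd x}x\leq C\int_0^1\varpi(v)\log\frac1v\,\dd v+C\sum_{n\geq1}\frac{\bar\ve_n}n.
\]
Thus $\sum_nd_n/n$ is finite whenever $\sum_n\ve_n/n$ is. This completes the proof of Lemma~\ref{lem:rates}.\qed

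\end{document}
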